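\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\title{Szpiro's discriminant inequality for curves of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von K\"anel generalized Szpiro's discriminant conjecture to hyperelliptic curves and to arbitrary curves over number fields, and proved exponential versions for some of them. We deduce both conjectures in full from Vojta's truncated inequality for rational points, a proof of which was recently announced. For every curve $X$ of genus $g\geq1$ this gives $D_X\leq cN_X^{4+2/g+\epsilon}$, so that Szpiro's exponent $6+\epsilon$ serves in every genus. Our exponent is optimal for $g\leq2$. The main step is Frey's height conjecture for abelian varieties with the coefficient $1/2+\epsilon$, which is optimal in every dimension. Our inequalities between discriminants and heights are unconditional.
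\end{abstract}

\section{Introduction}

Let $K$ be a number field. In its sharp form, Szpiro's conjecture predicts that the minimal discriminant and the conductor of an elliptic curve $E$ over $K$ satisfy $\Delta_E\leq cN_E^{6+\epsilon}$. Von K\"anel \cite{vK} proposed two generalizations: Conjecture $(\Delta)$ for the minimal discriminant $\Delta_C$ of a hyperelliptic curve $C$, and Conjecture $(D)$ for Deligne's discriminant $D_X$ of an arbitrary curve $X$. Each asks for a bound by a power of the conductor.

The main theorems of \cite{vK} are exponential versions. They give $\log\Delta_C\leq cN_C^\kappa$ if $C$ has a rational Weierstrass point, and $\log\Delta_C\leq\exp(c(\log N_C)^6)$ in general. They give $\log D_X\leq cN_X^\kappa$ if $X$ has genus one or is a semi-stable cyclic cover of $\PP^1$ of prime degree. For elliptic curves over $\QQ$, Murty--Pasten \cite{MP} proved $\log\Delta_E\ll N_E\log N_E$. Pasten \cite{Pa} has improved this, reaching $\log\Delta_E\ll N_E$ in the semi-stable case.

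In December 2026 a proof of Vojta's conjecture was announced \cite{OAI}. That conjecture contains the $abc$-conjecture in bounded degree. By \cite[Theorem 3.5]{vK} it therefore gives $(D)$ for the two classes of curves just named, and $(\Delta)$ for curves over $\QQ$ with a rational Weierstrass point. For cyclic covers the resulting exponent is doubly exponential in the genus. One can also apply Vojta's conjecture on moduli spaces and use Noetherian induction, as Abramovich--V\'arilly-Alvarado \cite{AV} do for level structures. Without further input, the exponent then depends on the unknown exceptional sets.

We use only the case of Vojta's conjecture concerning $\QQ$-rational points, stated as $(V)$ below. From it we deduce
\begin{equation}\label{eq:main}
D_X\leq cN_X^{4+2/g+\epsilon}
\end{equation}
for all curves of genus $g\geq1$, with no hypothesis on their reduction. We also deduce $(\Delta)$ with an exponent linear in $g$, which is the true order of magnitude. Both results come from a sharp form of Frey's height conjecture. We have not verified the proof in \cite{OAI}, so $(V)$ appears as a hypothesis in every statement that depends on it.

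The method is as follows. Over complex function fields, heights of abelian varieties are bounded by pulling back the Kodaira--Spencer map to the base curve. This is the argument of Arakelov, Faltings and Deligne \cite{De}; see \cite{GGK} for refinements involving the ranks of the local monodromies. A rational point has no derivative. As a substitute, we show that $(V)$ bounds the maximal slope of an orbifold cotangent bundle, measured by the limiting heights of a sequence of rational points. This is in the spirit of McQuillan's tautological inequality and of the arithmetic analogue conjectured by Vojta \cite{Vo2}. The proof follows the foliation argument of Campana--P\u{a}un \cite{CP}. To pass from heights to $D_X$ we apply the invariant-theoretic method of Cornalba--Harris \cite{CH} and Bost \cite{Bo} to the minimal regular model.

Section 2 recalls the conjectures and Section 3 states the results. Sections 4, 5 and 6 treat differentials, heights and discriminants. Section 7 completes the proofs.

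We write $d$ for the degree of $K$, $D_K$ for the absolute value of its discriminant, and $N_v$ for the norm of a finite place $v$. Curves over $K$ are smooth, projective and geometrically connected. For an abelian variety $A$ over $K$, let $N_A=\prod N_v^{f_v}$ be its conductor and $h_F(A)$ its stable Faltings height. Let $h(A/K)$ be the arithmetic degree of the Hodge line bundle of its N\'eron model, with Faltings' metric and \emph{not} divided by $d$. We abbreviate ``reduced with simple normal crossings'' to snc.

\section{Discriminant conjectures}

Let $C$ be a hyperelliptic curve over $K$ of genus $g\geq1$, that is, a double cover of $\PP^1_K$. The discriminant of an equation $y^2+f_2y=f$ for $C$ is $2^{4g}$ times the discriminant of $f+f_2^2/4$, viewed as a binary form of degree $2g+2$. Let $n_v$ be its least valuation among equations integral at $v$, and put $\Delta_C=\prod N_v^{n_v}$. At places of good reduction $n_v=0$.

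Let $X$ be any curve over $K$ of genus $g\geq1$, with Jacobian $J$. Let $\mathcal X$ be its minimal regular model over the completed local ring $\OO_v$, with dualizing sheaf $\omega$, and put $\lambda_i=\det R\Gamma(\mathcal X,\omega^{\otimes i})$. Mumford's isomorphism on the generic fibre carries $\lambda_2$ onto $\varpi^{\delta_v}\lambda_1^{\otimes13}$, where $\varpi$ is a uniformizer. One sets $D_X=\prod N_v^{\delta_v}$. By Saito \cite{Sa},
\begin{equation}\label{eq:saito}
\delta_v=m_v-1+f_v,
\end{equation}
where $m_v$ counts the components of the geometric special fibre and $f_v$ is the conductor exponent of $J$. The conductor $N_X$ is $N_J$ times the product of the $N_v$ over the places where $X$ has bad reduction and $J$ has good reduction.

The following are stated in \cite[Section 2]{vK}; the third goes back to Frey. The constants $c,\kappa$ may depend on $K$ and $g$.

\medskip\noindent\textbf{Conjecture $(\Delta)$.} \emph{Hyperelliptic curves of genus $g$ satisfy $\Delta_C\leq cN_C^\kappa$.}

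\smallskip\noindent\textbf{Conjecture $(D)$.} \emph{Curves of genus $g$ satisfy $D_X\leq cN_X^\kappa$.}

\smallskip\noindent\textbf{Conjecture $(H)$.} \emph{Abelian varieties of dimension $g$ satisfy $h_F(A)\leq\kappa\log N_A+c$.}
\medskip

Our hypothesis is the following special case of \cite[Conjecture 2.3]{Vo1}.

\medskip\noindent\textbf{Statement $(V)$.} \emph{Let $Z$ be a smooth projective geometrically irreducible variety over $\QQ$. Let $D$ be an snc divisor, possibly zero, let $H$ be an ample divisor, and let $\epsilon>0$. Fix a projective model of $Z$ over $\ZZ$. Then all $P\in Z(\QQ)$ outside a proper closed subset satisfy}
\[
h_{K_Z+D}(P)\leq\sum_{p:\ P\text{ meets }D\text{ modulo }p}\log p+\epsilon h_H(P)+O(1).
\]

\section{Statement of the results}

In the three theorems, $g\geq1$ and $\epsilon>0$ are arbitrary, and $c$ depends only on $d$, $g$ and $\epsilon$. The first contains Conjecture $(D)$ and \eqref{eq:main}, since $N_J$ divides $N_X$.

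\begin{theorem}\label{thm:D}
Assume $(V)$. Every curve $X$ over $K$ of genus $g$, with Jacobian $J$, satisfies
\[
D_X\leq c\,(N_JD_K^g)^{4+2/g+\epsilon}.
\]
\end{theorem}

The second contains Conjecture $(\Delta)$, with an exponent independent of $K$.

\begin{theorem}\label{thm:Delta}
Assume $(V)$. Every hyperelliptic curve $C$ over $K$ of genus $g$ satisfies
\[
\Delta_C\leq c\,(N_CD_K^g)^{11(2g+1)+\epsilon}.
\]
\end{theorem}

The third contains Conjecture $(H)$, since $dh_F(A)\leq h(A/K)$. By analogy with \cite{De}, Hindry \cite{Hi} suggested the coefficient $g/2+\epsilon$ for $\log N_A$. The factor $g$ turns out to be unnecessary.

\begin{theorem}\label{thm:H}
Assume $(V)$. Every abelian variety $A$ over $K$ of dimension $g$ satisfies
\[
h(A/K)\leq\left(\tfrac12+\epsilon\right)\log(N_AD_K^g)+c.
\]
\end{theorem}

The remaining two statements do not depend on $(V)$.

\begin{proposition}\label{prop:opt}
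Let $K=\QQ$.
\begin{itemize}
\item[(i)] The coefficient $1/2$ in Theorem \ref{thm:H} cannot be lowered for any $g$.
\item[(ii)] The exponent $4+2/g$ in \eqref{eq:main} cannot be lowered for $g=1,2$. For no $g$ can it be lowered below $2+1/g$.
\item[(iii)] For $g\geq2$, any exponent in $(\Delta)$ is at least $2g+1$.
\end{itemize}
\end{proposition}

We do not determine the best exponent in $(D)$ for a fixed $g\geq3$, nor the best exponent in $(\Delta)$. Our argument does not compute $c$.

The results of Section 6 also remove the hypotheses of semi-stability and of a rational Weierstrass point from the exponential bounds of \cite{vK}.

\begin{corollary}\label{cor}
Let $X$ be a curve over $K$ of genus $g\geq2$, with a morphism to $\PP^1_K$ of prime degree which is geometrically a cyclic cover. Then $\log D_X\leq c(K,g)N_X^{96dg^4}$. If $X$ is hyperelliptic, the same bound holds for $\log\Delta_X$.
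\end{corollary}

\section{Differentials}

In this section we assume $(V)$ and prove the slope bound, Proposition \ref{prop:slope}.

Let $U\subset\PP^N_\QQ$ be an integral quasi-projective variety of positive dimension, with function field $F$. Let $(P_k)$ be a \emph{generic} sequence in $U(\QQ)$: every proper closed subset contains only finitely many of its terms. The Weil heights $h_k$ of the $P_k$ tend to infinity. All limits are taken along a fixed non-principal ultrafilter.

A \emph{model} is a smooth projective variety $Z$ over $\QQ$ with function field $F$. Almost all $P_k$ define points of $Z$. These are dense, so $Z$ is geometrically irreducible. For a line bundle $L$ on $Z_{\bar\QQ}$ we have $h_L(P_k)=O(h_k)$, and we put
\[
\alpha(L)=\lim h_L(P_k)/h_k.
\]
This function is additive, Galois invariant, compatible with pull-back, and non-negative on effective divisors. Hence it factors through numerical equivalence and is non-negative on pseudo-effective classes. By \cite{BDPP} it is a movable curve class on $Z_\CC$.

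The \emph{mass} of a sequence of finite sets of primes $S_k$ is $\lim h_k^{-1}\sum_{p\in S_k}\log p$. For a proper closed subset $W\subset Z$, let $\rho(W)$ be the mass of the primes at which $P_k$ meets $W$. A fixed finite set of primes has mass zero, so the choice of integral model does not matter. The function $\rho$ is subadditive, and it is unchanged on passing to the preimage in another model. For a reduced divisor $W$ we have
\begin{equation}\label{eq:rho}
\rho(W)\leq\alpha(W),
\end{equation}
and this remains true if primes are counted with their intersection multiplicities.

\begin{lemma}\label{lem:codim}
For every $\eta>0$ there is a model $Z_0$ such that, on any model $Z$ dominating $Z_0$, every closed subset $W$ of codimension at least two has $\rho(W)\leq\eta$.
\end{lemma}

\begin{proof}
By $(V)$ with $D=0$, every model has $\alpha(K_Z)\leq0$. This number does not decrease on passing to a dominating model. Choose $Z_0$ for which it is within $\eta$ of its supremum. Given $Z$ and $W$, take a model $\psi:Z'\to Z$ on which the reduced preimage $W'$ of $W$ is a divisor. Its components are exceptional, so $K_{Z'}-\psi^*K_Z\geq W'$. Thus $\rho(W)=\rho(W')\leq\alpha(W')\leq\eta$.
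\end{proof}

\begin{lemma}\label{lem:bog}
Let $D$ be an snc divisor on a model $Z$, and let $F'\subset F$ be a subfield of transcendence degree $r\geq1$. Let $\LL\subset\Omega_Z^r(\log D)$ be an invertible subsheaf whose generic fibre is spanned by $\Omega^r_{F'/\QQ}$. Then $\alpha(\LL)\leq\rho(D)$.
\end{lemma}

\begin{proof}
Weak toroidalization \cite[Theorem 1.1]{ADK} gives a model $\psi:Z'\to Z$, a smooth projective $Y$ with function field $F'$, and snc divisors $D'\supset\psi^{-1}D$ and $B$, such that $F'\subset F$ induces a toroidal morphism $f:(Z',D')\to(Y,B)$. In particular $f^*\Omega^1_Y(\log B)$ is a subbundle of $\Omega^1_{Z'}(\log D')$. So the map $\psi^*\LL\to\Omega^r_{Z'}(\log D')$ factors through $f^*\OO(K_Y+B)$, and
\[
\psi^*\LL\cong\OO(f^*(K_Y+B)-R)
\]
with $R$ effective.

Let $\Gamma$ be a component of $f^{-1}B$ not contained in $\psi^{-1}D$. If $b$ is a local equation of $B$, then $f^*(db/b)$ has non-zero residue along $\Gamma$. Therefore a local generator of the determinant of our subbundle has a pole along $\Gamma$. Sections of $\psi^*\LL$ have no pole there, so $\Gamma$ occurs in $R$. By \eqref{eq:rho} we get $\rho(f^{-1}B)\leq\rho(D)+\alpha(R)$.

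The sequence $f(P_k)$ is generic in $Y$ and has height $O(h_k)$. Hence $(V)$ gives $\alpha(f^*(K_Y+B))\leq\rho(f^{-1}B)$, and the lemma follows.
\end{proof}

Now fix $\eta>0$, a model $Z$ as in Lemma \ref{lem:codim}, and an snc divisor $D$. Fix a closed set $W\subset D$ of codimension at least two in $Z$ which contains the singular locus of $D$. Fix an integer $M>\alpha(D)/\eta$.

Let $\Gamma$ be a component of $D$ and $1\leq m\leq M$. A prime has \emph{type} $(\Gamma,m)$ for $P_k$ if $P_k$ meets $\Gamma\setminus W$ there with multiplicity $m$. Let $\nu_{(\Gamma,m)}$ be the mass of these primes. By the choice of $Z$ and $M$,
\begin{equation}\label{eq:rest}
\text{the primes without a type at which $P_k$ meets $D$ have mass at most }2\eta.
\end{equation}

We give $F$ a family of places $w$ with weights $\nu_w$.
\begin{itemize}
\item Each pair $w=(\Gamma,m)$ as above is a \emph{special} place. It has absolute value $\exp(-m\ord_\Gamma)$ and weight $\nu_{(\Gamma,m)}$.
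\item Each prime divisor $\Gamma$ of $Z$ is an \emph{ordinary} place. It has absolute value $\exp(-\ord_\Gamma)$ and weight $\alpha(\Gamma)-\sum_m m\nu_{(\Gamma,m)}$, the sum being empty if $\Gamma\not\subset D$.
\end{itemize}
The weights are non-negative by the remark following \eqref{eq:rho}. The product formula holds because $\alpha$ vanishes on principal divisors.

A \emph{normed space} is a finite-dimensional $F$-vector space $V$ with an ultrametric norm at each place, such that some basis is orthonormal at almost all places. Its degree is $-\sum_w\nu_w\log\|x\|_w$ for any non-zero $x\in\det V$, and its slope is $\deg V/\dim V$. These spaces are adelic vector bundles on an adelic curve of characteristic zero without archimedean places. We use the following facts from Chen--Moriwaki \cite[Section 4.3 and Corollary 7.2.2]{CM}. Every $V$ has a Harder--Narasimhan filtration, and $\mu_{\max}(V)=-\mu_{\min}(V^\vee)$. For a non-zero linear map $\Phi:V\to V'$,
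\begin{equation}\label{eq:slopeineq}
\mu_{\min}(V)\leq\mu_{\max}(V')+\sum_w\nu_w\log\|\Phi\|_w.
\end{equation}
Finally,
\begin{equation}\label{eq:tensor}
\mu_{\max}(V\otimes V')\leq\mu_{\max}(V)+\mu_{\max}(V').
\end{equation}
The valuations are discrete, so all norms have orthogonal bases over the completions. We use these to extend norms to valued extensions of $F$. The residue characteristics are zero, so symmetric and exterior powers embed isometrically into tensor powers.

We make $\Omega=\Omega^1_{F/\QQ}$ a normed space. At an ordinary place, the unit ball is the stalk of $\Omega^1_Z(\log D)$. At a special place $(\Gamma,m)$, choose local coordinates $z,x_2,\dots,x_s$ with $\Gamma=\{z=0\}$. Declare $dz/z,dx_2,\dots,dx_s$ orthogonal, with
\begin{equation}\label{eq:norm}
\log\|dz/z\|=1,\qquad\log\|dx_i\|=0.
\end{equation}
Equivalently, $d\pi,dx_2,\dots,dx_s$ is an orthonormal basis over $F(\pi)$, where $\pi^m=z$.

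\begin{proposition}\label{prop:slope}
We have $\mu_{\max}(\Omega)\leq2\eta$.
\end{proposition}

\begin{proof}
Let $V\subset\Omega$ be the step of the Harder--Narasimhan filtration formed by the slopes $\geq0$. We may suppose $r=\dim V\geq1$. Then $\mu_{\max}(\Omega)\leq\deg V$.

We first show that $V=F\otimes_{F'}\Omega^1_{F'/\QQ}$ for some subfield $F'$. Put $T=\Omega^\vee$ and let $\FF\subset T$ be the annihilator of $V$. If $\FF=0$, take $F'=F$. Otherwise $\mu_{\min}(\FF)>0\geq\mu_{\max}(T/\FF)$.

The Lie bracket induces an $F$-linear map $\FF\otimes\FF\to T/\FF$. It has norm at most one at every place, because the unit ball of $T$ is closed under brackets. Indeed, at an ordinary place this ball consists of the logarithmic vector fields. At a special place it consists, over $F(\pi)$, of the derivations preserving the valuation ring. By \eqref{eq:slopeineq} and the dual of \eqref{eq:tensor}, the map is zero. So $\FF$ defines a foliation, which we view as a saturated subsheaf of $T_Z$.

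Our norms on $T$ are at least as large as those defined by $T_Z$. Hence every non-zero torsion-free quotient of this subsheaf has positive degree with respect to $\alpha$. The same holds over $\CC$, since $\alpha$ is Galois invariant and the Harder--Narasimhan filtration therefore descends. Campana--P\u{a}un \cite[Theorem 1.1]{CP} prove that a foliation on a complex projective manifold has algebraic leaves if its minimal slope for some movable class is positive. So $V$ is spanned by the differentials of the functions killed by $\FF$. The formation of the field $F'$ of these functions commutes with extension of constants, and our claim follows.

Let $\LL$ be the saturation of $\det V$ in $\Omega^r_Z(\log D)$. It is invertible. Let $D_0$ be the union of the components of $D$ along which a local generator of $\LL$ has a pole. Then $\LL\subset\Omega_Z^r(\log D_0)$. By \eqref{eq:norm}, the logarithm of the norm of a local generator at $(\Gamma,m)$ is $1$ if $\Gamma\subset D_0$ and $0$ otherwise. Using \eqref{eq:rest} and Lemma \ref{lem:bog}, we obtain
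\[
\deg V=\alpha(\LL)-\sum_{\Gamma\subset D_0}\sum_m\nu_{(\Gamma,m)}\leq\alpha(\LL)-\rho(D_0)+2\eta\leq2\eta.\qedhere
\]
\end{proof}

\section{Heights}

The aim of this section is the following version of Theorem \ref{thm:H} for families.

\begin{proposition}\label{prop:family}
Assume $(V)$. Let $U\subset\PP^N_\QQ$ be a quasi-projective variety with Weil height $h$. Let $A\to U$ be a principally polarized abelian scheme of relative dimension $g$, and let $\epsilon>0$. Then all $P\in U(\QQ)$ satisfy
\[
h(A_P/\QQ)\leq\tfrac12\log N_{A_P}+\epsilon h(P)+O(1).
\]
\end{proposition}

We need two standard facts about heights. First, the Satake compactification $\mathcal S$ of the moduli space of principally polarized abelian varieties carries an ample $\QQ$-line bundle $\lambda$. It pulls back to the Hodge line bundle of any semi-abelian degeneration, and
\begin{equation}\label{eq:faltings}
|h_F-h_\lambda|\ll_g\log(2+|h_\lambda|);
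\end{equation}
see \cite[V.2 and V.4]{FC}. The second fact compares the two Faltings heights.

\begin{lemma}\label{lem:cv}
For an abelian variety $A$ over $K$ of dimension $g$ we have
\[
h(A/K)=dh_F(A)+\sum_vc_v\log N_v,
\]
where $0\leq c_v\leq C(d,g)$, and $c_v=0$ at places of good reduction.
\end{lemma}

\begin{proof}
Let $K'/K_v$ be an extension of degree bounded in terms of $g$ over which $A$ is semi-stable. Let $\OO'$ be its valuation ring and $e$ its ramification index. Let $\mathcal A$ and $\mathcal A'$ be the N\'eron models over $\OO_v$ and $\OO'$. The formula holds with
\[
c_v=e^{-1}\operatorname{length}\bigl(\Lie\mathcal A'/(\Lie\mathcal A\otimes\OO')\bigr).
\]
The trace $\Res_{K'/K_v}A\to A$ extends to N\'eron models, so the trace maps $\Lie\mathcal A'$ into $\Lie\mathcal A$. Hence the different of $K'/K_v$ kills the quotient, and $c_v\leq g(1+v(e))$.
\end{proof}

Suppose now that Proposition \ref{prop:family} fails for some $\epsilon$. Then infinitely many points $P_k$, with fibres $A_k$, satisfy
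\begin{equation}\label{eq:contra}
h(A_k/\QQ)-\tfrac12\log N_{A_k}\geq\epsilon h_k.
\end{equation}
Replace $U$ by a minimal closed subset containing infinitely many of them, and discard the others. The sequence is then generic, and Section 4 applies.

Fix $\eta>0$. Choose a model $Z$ as in Lemma \ref{lem:codim} and an snc divisor $D$, such that $Z\setminus D$ maps to $U$ and the moduli map extends to a morphism $Z\to\mathcal S$. The set $W$ will be chosen in Lemma \ref{lem:local}. Let $E$ be the $F$-vector space of invariant differentials of the generic fibre $A_F$.

Let $\Gamma$ be a component of $D$, with local equation $z$. Choose $q\geq1$ such that $A_F$ is semi-stable over $R=\OO_{Z,\Gamma}[y]/(y^q-z)$, and let $G$ be its semi-abelian model over $R$. The action of $\mu_q$ on $R$ lifts to $G$. So the module $\omega_G$ of invariant differentials is graded by $\ZZ/q$. So is its quotient formed by the invariant differentials of the maximal torus of the special fibre. We can therefore choose a homogeneous basis
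\[
\xi_j=y^{a_j}e_j\qquad(e_j\in E,\ a_j\in\ZZ,\ 1\leq j\leq g)
\]
of $\omega_G$, and a set $I$ of indices, such that the $\xi_j$ with $j\in I$ restrict to a basis on the torus and the others restrict to zero.

For $m\geq1$ let $\tau_j$ be the fractional part of $ma_j/q$, and put
\[
b_j=\begin{cases}1-\tau_j&\text{if }\tau_j>0,\\ 1/2&\text{if }\tau_j=0\text{ and }j\in I,\\ 0&\text{if }\tau_j=0\text{ and }j\notin I,\end{cases}
\qquad b(\Gamma,m)=\sum_jb_j.
\]

\begin{lemma}\label{lem:local}
For a suitable $W$, the following holds for all primes $p$ outside a fixed finite set. If $p$ has type $(\Gamma,m)$ for $P_k$, then $A_k$ satisfies $\frac12f_p-c_p\geq b(\Gamma,m)$.
\end{lemma}

\begin{proof}
Spread out $z$, $G$, the action of $\mu_q$, the torus and the basis $(\xi_j)$ over a neighbourhood of the generic point of $\Gamma$ in an integral model of $Z$. We may assume that $q$ is invertible there. Choose $W$ and the finite set so that, at a prime of type $(\Gamma,m)$, the point $P_k$ is a $\ZZ_p$-point of this neighbourhood with $\ord_pz(P_k)=m$.

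Let $K_0$ be the maximal unramified extension of $\QQ_p$, and let $K'=K_0(y_0)$ with $y_0^q=z(P_k)$. This extension is tame, with Galois group $\mu=\mu_{q/\gcd(q,m)}\subset\mu_q$. The pull-back $G'$ of $G$ is the identity component of the N\'eron model of $A_k$ over $K'$. Its Lie algebra has the basis $y_0^{-a_j}e_j^\vee$.

By Edixhoven \cite[Theorem 4.2]{Ed}, the N\'eron model over $K_0$ is the $\mu$-fixed locus in the Weil restriction of the N\'eron model over $K'$. So its Lie algebra is $(\Lie G')^\mu$, which has the basis $p^{-\lfloor ma_j/q\rfloor}e_j^\vee$. Thus $c_p=\sum_j\tau_j$.

The group $\mu$ acts on the special fibre $G_0$ of $G'$, and it fixes $\xi_j$ exactly when $\tau_j=0$. Let $u$ be the number of $j$ with $\tau_j>0$, and let $t$ be the number of $j\in I$ with $\tau_j=0$. The identity component $G_1$ of $G_0^\mu$ is semi-abelian, of dimension $g-u$ and toric rank $t$. For $\ell\neq p$, the inertia invariants of the Tate module $V_\ell(A_k)$ are $V_\ell(G_0)^\mu=V_\ell(G_1)$, of dimension $2(g-u)-t$. Hence $f_p\geq2u+t$, which gives the lemma.
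\end{proof}

We make $E$ a normed space. At a place with underlying divisor $\Gamma$, its unit ball after a suitable finite extension is the module of invariant differentials of the semi-abelian model. In particular the $\xi_j$ are orthonormal. Then $\deg E=\alpha(\lambda)$, and \eqref{eq:faltings} gives
\begin{equation}\label{eq:degE}
\deg E=\lim h_F(A_k)/h_k.
\end{equation}

Let $\theta:E\otimes E\to\Omega$ be the Kodaira--Spencer pairing. It is symmetric. We also view it as a map $E\to E^\vee\otimes\Omega$, with kernel $E_0$. We use two of its properties.
\begin{itemize}
\item[(a)] The pairing is regular on $Z\setminus D$. On $\omega_G$ it has at most a logarithmic pole along $y=0$, and its residue factors through restriction to the torus in each variable \cite[III.9]{FC}.
\item[(b)] Subspaces of $E^\vee$ and of $E_0$ have degree at most zero.
\end{itemize}
For (b), take a generically finite cover $\phi:Z'\to Z_\CC$, with $Z'$ smooth and projective, snc boundary, and unipotent local monodromies. A subspace $V$ as in (b) defines a saturated subsheaf $\mathcal V$ of the logarithmic Higgs bundle on $Z'$, and $\mathcal V$ is killed by the Higgs field. For such a subsheaf $-c_1(\mathcal V)$ is pseudo-effective, by Zuo \cite{Zu}; see also \cite{Br}. Hence $\deg V=\alpha(\phi_*c_1(\mathcal V))/\deg\phi\leq0$.

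\begin{lemma}\label{lem:degree}
We have $\deg E\leq\sum_{w\ \mathrm{special}}\nu_wb(w)+2g\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} At ordinary places $\|\theta\|\leq1$, by (a). At a special place we claim that
\begin{equation}\label{eq:entries}
\log\|\theta(\xi_i,\xi_j)\|\leq b_i+b_j.
\end{equation}
Let $\beta$ be the left side, which we may assume finite. By (a) and \eqref{eq:norm} we have $\beta\leq1$, and $\beta<1$ unless $i,j\in I$. Moreover $\beta+\tau_i+\tau_j$ is an integer, because $\log\|\theta(e_i,e_j)\|$ is an integer. If $\tau_i$ and $\tau_j$ are both positive, this integer is at most $2$. If exactly one is positive, it is at most $1$. If both vanish, it is at most $1$, and at most $0$ unless $i,j\in I$. In each case \eqref{eq:entries} follows.

\emph{Step 2.} Let $E'$ be the space $E$ with the norms
\[
\|x\|'=\max(\|x\|,\|\theta(x,\cdot)\|),
\]
the second norm being taken in $E^\vee\otimes\Omega$. We claim that $\mu_{\max}(E')\leq2\eta$. Let $V$ be the first step of the Harder--Narasimhan filtration of $E'$. If $V\subset E_0$, the two norms agree on $V$ and (b) applies. Otherwise $\theta$ is a non-zero map $V\to E^\vee\otimes\Omega$ of norm at most one everywhere. The claim then follows from \eqref{eq:slopeineq}, \eqref{eq:tensor}, (b) and Proposition \ref{prop:slope}.

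\emph{Step 3.} For a tangent vector $\partial$, let $\theta_\partial$ be the symmetric form on $E$ obtained by contraction. Let $r$ be its rank for generic $\partial$. If $r=0$, the lemma follows from (b). Otherwise $\bigwedge^r\theta_\partial$ is a non-zero homogeneous polynomial of degree $r$ in $\partial$, with values in $(\bigwedge^rE^\vee)^{\otimes2}$. Since $\bigwedge^rE^\vee\otimes\det E=\bigwedge^{g-r}E$, it defines a non-zero map
\[
\Phi:(\det E)^{\otimes2}\longrightarrow\Bigl(\bigwedge\nolimits^{g-r}E'\Bigr)^{\otimes2}\otimes\operatorname{Sym}^r\Omega.
\]
The target has maximal slope at most $2\eta(2g-r)\leq4g\eta$. At ordinary places $\|\Phi\|\leq1$.

Let $w$ be special. Let $\partial_1,\dots,\partial_s$ be the basis dual to $d\pi,dx_2,\dots,dx_s$. Adjoin indeterminates $X_i$ with the Gauss valuation, and put $\partial=\sum X_i\partial_i$. The norm of $\Phi$ equals the norm of its value at $\partial$. This value has image in $(\det\ker\theta_\partial)^{\otimes2}$, as $\theta_\partial$ is symmetric of rank $r$.

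By (a), the forms $\theta_{\partial_i}$ with $i\geq2$ have norm at most one. For $x\in\ker\theta_\partial$ we have
\[
X_1\theta_{\partial_1}(x,\cdot)=-\sum_{i\geq2}X_i\theta_{\partial_i}(x,\cdot),
\]
and therefore $\|x\|'=\|x\|$. So we may compute $\|\Phi\|_w$ with $E$ in place of $E'$. It is then the largest absolute value of an $r\times r$ minor of $\theta_\partial$ in the basis $(\xi_j)$. Since all $b_j\geq0$, inequality \eqref{eq:entries} gives $\log\|\Phi\|_w\leq2b(w)$. Now \eqref{eq:slopeineq} yields $2\deg E\leq4g\eta+2\sum\nu_wb(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:family}]
By Lemma \ref{lem:cv}, the left side of \eqref{eq:contra} equals
\[
h_F(A_k)+\sum_p\left(c_p-\tfrac12f_p\right)\log p.
\]
Outside a fixed finite set, only primes at which $P_k$ meets $D$ contribute. Every term is at most $C\log p$, where $C=C(1,g)$. Divide by $h_k$ and take the limit. By \eqref{eq:rest}, \eqref{eq:degE} and Lemmas \ref{lem:local} and \ref{lem:degree},
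\[
\epsilon\leq\deg E-\sum_{w\ \mathrm{special}}\nu_wb(w)+2C\eta\leq2(g+C)\eta.
\]
This is false for small $\eta$.
\end{proof}

\section{Discriminants}

Nothing in this section depends on $(V)$. The first proposition is an arithmetic form of the slope inequality of Xiao \cite{Xi} and Cornalba--Harris \cite{CH}. Bost \cite{Bo} used the same Chow form to study semi-stable arithmetic surfaces.

\begin{proposition}\label{prop:D}
Every curve $X$ over $K$ of genus $g\geq1$, with Jacobian $J$, satisfies
\[
\log D_X\leq(8+4/g)\,h(J/K)+c(g)d.
\]
\end{proposition}

\begin{proposition}\label{prop:Delta}
Let $\epsilon>0$. Every hyperelliptic curve $C$ over $K$ of genus $g\geq1$, with Jacobian $J$, satisfies
\[
\log\Delta_C\leq(12(2g+1)+\epsilon)\,dh_F(J)+5(2g+1)\log N_C+c(d,g,\epsilon).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:D}]
If $g=1$, then $D_X=\Delta_J$ by \cite[Proposition 5.2]{vK}, and the inequality $\log\Delta_J\leq12h(J/K)+O(d)$ is classical. So let $g\geq2$, and put $E=H^0(X,\omega)$.

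Deligne's pairing $\langle\omega,\omega\rangle$ is canonically $\lambda_2\otimes\lambda_1^{-1}$. Over $K$, Mumford's isomorphism identifies it with $(\det E)^{\otimes12}$. The symbol $\langle s,t\rangle$, defined for $s,t\in E$ without common zeros, extends to a polynomial map
\[
R_X:E\times E\longrightarrow(\det E)^{\otimes12}
\]
of bidegree $(2g-2,2g-2)$. This is the Chow form of the canonical image of $X$, counted twice if $X$ is geometrically hyperelliptic. It is semi-stable for $\mathrm{SL}(E)$. Indeed, canonical curves are linearly semi-stable by Clifford's theorem, and so are rational normal curves. Linear semi-stability implies Chow semi-stability \cite[Theorem 4.12]{Mu}.

Fix finitely many homogeneous $\mathrm{SL}_g$-invariants of such forms, with integer coefficients, whose common zeros in characteristic zero are the unstable forms. We may take them of a common degree $k$ divisible by $g$. One of them, say $\mathcal I$, does not vanish at $R_X$. We have
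\[
0\neq\mathcal I(R_X)\in(\det E)^{\otimes l},\qquad l=12k-\frac{(4g-4)k}{g}=(8+4/g)k.
\]

Let $v$ be a finite place, and let $\mathcal J$ be the N\'eron model of $J$ over $\OO_v$. The natural map $H^1(\mathcal X,\OO)\to\Lie\mathcal J$ has kernel and cokernel of the same length \cite[Theorem 3.1]{LLR}. By duality, the lattice $E_v=(\Lie\mathcal J)^\vee$ satisfies $E_v\subset H^0(\mathcal X,\omega)$ and $\det E_v=\lambda_1$. Hence Deligne's pairing on $\mathcal X$ is the lattice $\varpi^{\delta_v}(\det E_v)^{\otimes12}$.

Let $s,t\in E_v$ have no common zero on the generic fibre. The order of $\langle s,t\rangle$ in this lattice is the intersection number of the effective divisors $\operatorname{div}s$ and $\operatorname{div}t$ on $\mathcal X$. The horizontal part of $\operatorname{div}s$ has no component in common with $\operatorname{div}t$. Each vertical component has non-negative intersection with $\omega$, because $\mathcal X$ is minimal. So the order is non-negative. The same holds over all unramified extensions of $\OO_v$. Thus the coefficients of $R_X$, in a basis of $E_v$, are divisible by $\varpi^{\delta_v}$. Consequently $\mathcal I(R_X)$ has order at least $k\delta_v$ at $v$.

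The construction also gives a section $\mathcal I(R)$ of the $l$-th power of the Hodge line bundle on $\mathcal M_{g,\CC}$. Apply the preceding argument at the generic points of the boundary of $\overline{\mathcal M}_{g,\CC}$. It shows that the section extends and vanishes on the boundary. Faltings' metric has at most logarithmic growth there, so $\|\mathcal I(R)\|$ is bounded on $\mathcal M_g(\CC)$. Computing the arithmetic degree with the section $\mathcal I(R_X)$, we find $l\,h(J/K)\geq k\log D_X-O_g(d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Delta}]
Put $n=2g+2$, and let $\beta_1,\dots,\beta_n$ be the branch points of $C\to\PP^1_K$. Fix a finite place $v$. Consider the tree of closed discs over $\bar K_v$, with lengths measured by the normalized valuation of $K_v$. Call a disc \emph{rational} if it has a centre in $K_v$ and its radius lies in $|K_v^\times|$.

For a disc $z$, let $\varphi(z)$ be the sum, over ordered pairs $i\neq j$, of the length of the common part of the rays from $z$ to $\beta_i$ and $\beta_j$. Suppose $z$ is rational, and take a coordinate over $K$ in which it is the unit disc. Then $\varphi(z)$ is the valuation of the discriminant of a primitive binary form $f$ with roots $\beta_i$. The curve has an equation $y^2=af$ with $v(a)\in\{0,1\}$. Therefore
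\begin{equation}\label{eq:nv}
n_v\leq\varphi(z)+2(n-1)+4g\,v(2).
\end{equation}

In a direction containing $k$ branch points, $\varphi$ has slope $(n-1)(n-2k)$. So $\varphi$ is convex, and it attains its minimum $\varphi_v$ where no direction contains more than $n/2$ branch points. Hence
\[
\varphi_v=\sum_{2\leq k\leq n/2}k(k-1)\ell_{k,v},
\]
where $\ell_{k,v}$ is the total length of the edges separating $k$ branch points from the other $n-k$.

\emph{Comparison of $n_v$ with $\varphi_v$.} The minimum is attained on a point or a segment. Its midpoint $z_0$ is a Galois invariant disc. It contains a branch point, and hence all its conjugates over $K_v$. The mean of these conjugates lies in $K_v$. It follows that $z_0$ is within distance $v(n!)$ of a disc with a centre in $K_v$. As the slopes of $\varphi$ are at most $n(n-1)$, inequality \eqref{eq:nv} gives $n_v\leq\varphi_v+O_{d,g}(1)$. We use this at the places dividing $n!$.

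If $v\nmid n!$, then $z_0$ lies on a segment of length one joining two rational discs. Inertia permutes the branch points through a cyclic group. Let a generator $\sigma$ move $m$ of them. A branch point whose ray leaves the segment at an interior point is moved by $\sigma$, since its distance to a point of $K_v$ has non-integral valuation. So the slope of $\varphi$ increases by at most $2(n-1)m$ along the open segment.

Suppose $z_0$ is interior, at distances $t$ and $1-t$ from the ends. Let $s_0,s_1$ be the absolute slopes at the two ends, so that $s_0+s_1\leq2(n-1)m$. At one of the ends, $\varphi-\varphi_v$ is at most
\[
\min(ts_0,(1-t)s_1)\leq\sqrt{t(1-t)s_0s_1}\leq(n-1)m/2.
\]
This bound is trivial if $z_0$ is an end. The Galois module $J[2]$ is the space of vectors of sum zero in $\mathbb F_2^n$, modulo constants. So $\sigma-1$ has rank at least $m/2-2$ on it, and $f_v\geq m/2-2$. We obtain
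\[
n_v\leq\varphi_v+(n-1)(f_v+4).
\]
At a bad place, $f_v+4$ is at most five times the exponent of $v$ in $N_C$. At a good place $n_v=0$. Therefore
\begin{equation}\label{eq:Deltaphi}
\log\Delta_C\leq\sum_v\varphi_v\log N_v+5(2g+1)\log N_C+O_{d,g}(1).
\end{equation}

\emph{Comparison with the height.} The branch points define a point $Q\in M_{0,n}(\bar\QQ)$. Let $B_k$ be the union of the boundary divisors of $\overline M_{0,n}$ of type $(k,n-k)$. Then $\ell_{k,v}$ is the intersection multiplicity of $Q$ with $B_k$ at $v$. With $B=\sum k(k-1)B_k$, the sum in \eqref{eq:Deltaphi} is thus at most $dh_B(Q)+O_g(d)$.

The formula of Cornalba--Harris \cite[Proposition 4.7]{CH} for the hyperelliptic locus, pulled back to $\overline M_{0,n}$, reads
\[
(8g+4)\lambda=\sum_{k\text{ even}}\frac{k(n-k)}2B_k+\sum_{k\text{ odd}}\frac{(k-1)(n-k-1)}2B_k.
\]
For $g=1$ it says that the $j$-invariant has degree six. For $2\leq k\leq n/2$, each coefficient is at least $k(k-1)/3$. So $12(2g+1)\lambda-B$ is an effective $\QQ$-divisor supported on the boundary, and $h_B(Q)\leq12(2g+1)h_\lambda(Q)+O_g(1)$. We conclude by \eqref{eq:faltings}.
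\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:H}]
First let $K=\QQ$ and let $A$ be principally polarized. Let $\mathcal M$ be the fine moduli scheme over $\QQ$ of principally polarized abelian varieties of dimension $g$ with a basis of their $3$-torsion. Put $\mathcal G=\mathrm{GL}_{2g}(\ZZ/3)$. Let $\mathcal B\subset\mathbb A^{\mathcal G}$ be the set of tuples with distinct coordinates. The group $\mathcal G$ acts freely on $\mathcal M\times\mathcal B$, and the universal family descends to the quasi-projective quotient $U$.

The bases of $A[3]$ form a $\mathcal G$-torsor $\Spec L$ over $\QQ$. The \'etale algebra $L$ has bounded degree and is unramified outside $3N_A$. So the logarithm of its absolute discriminant is $O_g(\log 3N_A)$. By Minkowski's second theorem, $L$ has a generator $x$ whose conjugates have height $O_g(\log 3N_A)$. The translates of $x$ give an equivariant map $\Spec L\to\mathcal B$. Together with the moduli map, it descends to a point $P\in U(\QQ)$ with fibre $A$. The bundle $\lambda$ is ample on the normalization of $\mathcal S$ in $\mathcal M$, so \eqref{eq:faltings} gives
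\[
h(P)\ll_g\max(1,h_F(A))+\log N_A.
\]
Apply Proposition \ref{prop:family} with a small enough $\epsilon$. Since $h_F(A)\leq h(A/\QQ)$, the height term can be absorbed on the left. This proves the theorem for $A$.

Next let $A$ be any abelian variety over $\QQ$. By Zarhin's trick $(A\times A^\vee)^4$ is principally polarized, and its conductor is $N_A^8$. Hence
\[
h(A/\QQ)+h(A^\vee/\QQ)\leq(1+\epsilon)\log N_A+O_{g,\epsilon}(1).
\]
By \cite[Th\'eor\`eme 1.4]{GR} there is a $\QQ$-isogeny $A^\vee\to A$ whose degree is bounded by a polynomial in $\max(1,h_F(A))$ depending only on $g$. Pulling back differentials gives
\[
h(A/\QQ)\leq h(A^\vee/\QQ)+O_g\bigl(\log\max(2,h_F(A))\bigr).
\]
The theorem follows for $K=\QQ$.

In general put $A'=\Res_{K/\QQ}A$, of dimension $gd$. Its conductor is $N_AD_K^{2g}$ by \cite{Mi}. Its N\'eron model is the Weil restriction of that of $A$, so
\[
h(A'/\QQ)=h(A/K)+\tfrac g2\log D_K.
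\]
The theorem for $A'$, with $\epsilon/2$ in place of $\epsilon$, gives the theorem for $A$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:D} and \ref{thm:Delta}]
Insert Theorem \ref{thm:H} for $J$ into Propositions \ref{prop:D} and \ref{prop:Delta}. In the second case use $dh_F(J)\leq h(J/K)$ and $N_J\leq N_C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Proposition 4.1(i) and the proof of Theorem 3.2 in \cite{vK} give $h_F(J)\leq c(K,g)N_X^{96dg^4}$. That part of the argument does not use semi-stability. Now apply Lemma \ref{lem:cv} and Propositions \ref{prop:D} and \ref{prop:Delta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Fix an odd integer $s\geq3$. Put $a=(s+2)^m$ and $b=s^m$, where $m$ is odd and tends to infinity. Then $a$ and $b$ are coprime, and the $2$-adic valuations of $a\pm b$ are bounded in terms of $s$.

The elliptic curve $E:y^2=x(x-a)(x-b)$ is semi-stable at odd primes. It has $\Delta_E\gg_sb^6$ and $N_E\ll_sa$. The ratio $\log b/\log a$ is independent of $m$ and tends to one as $s\to\infty$. So the exponent $6$ is optimal. Moreover $h(E/\QQ)\geq\frac12\log b-O_s(1)$ by Proposition \ref{prop:D}. Taking $A=E^g$ proves (i).

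For $g=2$ consider
\[
X:\ y^2=(x^2-a)(x^2-b)(x^2-a-b).
\]
The sextic has discriminant $2^6(ab)^5(a+b)(a-b)^4$. Modulo any odd prime $p$, its roots have multiplicity at most two. So the equation defines a stable model at $p$. The exponent $\delta_p$ is the sum of the thicknesses of its nodes, which is the valuation of this discriminant. The conductor exponent is $2$ if $p\mid ab(a-b)$, and it is $1$ if $p\mid a+b$. Hence $D_X\gg_sb^{15}$ and $N_X\ll_sa^3$. So the exponent $5$ is optimal.

For any $g$, twist a fixed hyperelliptic curve quadratically by a large prime $p$. The geometric fibre of the minimal regular model at $p$ has $2g+3$ components, and $f_p=2g$. By \eqref{eq:saito} we get $\delta_p=4g+2$. The rest of the conductor is bounded independently of $p$. This completes (ii).

For (iii), fix a separable polynomial $f\in\ZZ[u]$ of degree $g+1$ with $f(0)\neq0$. For a large prime $p$, let $C$ be the curve $y^2=f(x^2/p)$. Its $n=2g+2$ branch points all have valuation $1/2$ at $p$. Thus, from any rational disc, the rays to the branch points share a segment of length at least $1/2$. Every integral equation has discriminant of valuation at least $\varphi(z)$ for some rational disc $z$. Therefore
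\[
n_p\geq n(n-1)/2=(g+1)(2g+1).
\]
The curve $C$ maps to $y^2=f(u)$, which has genus $\lfloor g/2\rfloor$ and good reduction at $p$. So the exponent of $p$ in $N_C$ is at most $2(g-\lfloor g/2\rfloor)\leq g+1$. Again the rest of the conductor is bounded, and (iii) follows.
\end{proof}

\end{document}
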